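\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{summ}[thm]{Summary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\re}{\operatorname{Re}}

\title{Exceptional positions of shrinking targets for forward compositions of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

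\begin{document}
\maketitle

\begin{abstract}
Let $F_n=f_n\circ\dots\circ f_1$, where the $f_n$ are inner functions with $f_n(0)=0$ and $|f_n'(0)|=1-\mu_n$. Benini, Evdoridou, Fagella, Rippon and Stallard proved that almost every boundary orbit hits a shrinking target of arcs of lengths $\ell_n$ if $\sum\mu_n\ell_n=\infty$. When this series converges a carefully placed target can be missed, and we determine how large the set of such positions can be.

We show that their theorem is the case $a=0$ of a result in which the exceptional rotations of the target have zero $a$-dimensional measure. In particular, almost every rotation is hit under the much weaker condition $\sum\min\{\ell_n,\mu_n/\log(1/\ell_n)\}=\infty$, and for decreasing sequences this condition cannot be weakened at all.

For arbitrary sequences, the exact condition is that a certain union of balls in $\R^3$ has infinite Newtonian capacity. If the capacity is finite, then some composition of finite Blaschke products misses every rotation of the target. We also find the largest possible Hausdorff dimension of the exceptional set, and the exact condition for this set to be always empty.
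\end{abstract}

\section{Introduction}
A shrinking target problem, in the sense of Hill and Velani \cite{HV}, asks which orbits of a dynamical system enter infinitely many members of a sequence of small sets at the prescribed times. We study this problem for the boundary maps of inner functions of the unit disc $\D$. An inner function is \emph{centred} if it fixes $0$. Its boundary map, denoted by the same letter, then preserves normalised Lebesgue measure $m$ on $\partial\D$.

Throughout the paper, $(\mu_n)$ and $(\ell_n)$ are sequences with
\[
0\le\mu_n\le1,\qquad t_n:=\mu_1+\dots+\mu_n\to\infty,\qquad 0<\ell_n\le\tfrac12,\qquad \ell_n\to0 .
\]
A \emph{$(\mu_n)$-composition} is a sequence $F_n=f_n\circ\dots\circ f_1$, where each $f_n$ is a centred inner function with $|f_n'(0)|=\lambda_n:=1-\mu_n$. The condition $t_n\to\infty$ says that the composition is contracting. We fix a \emph{target}, that is, a sequence of arcs $I_n\subset\partial\D$ with $m(I_n)=\ell_n$ and arbitrary centres. The orbit of $\zeta\in\partial\D$ \emph{hits} the target if $F_n(\zeta)\in I_n$ for infinitely many $n$, and \emph{misses} it otherwise.

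If $\sum\ell_n<\infty$, then almost every orbit misses the target. Fern\'andez, Meli\'an and Pestana \cite{FMP} proved the converse for nested concentric arcs and the iterates of one centred inner function other than a rotation. For compositions, Benini, Evdoridou, Fagella, Rippon and Stallard obtained the following result \cite[Theorem~D]{BEFRS}.

\begin{thm}\label{thm:BEFRS}
If $\sum_{n=1}^\infty\mu_n\ell_n=\infty$, then for every $(\mu_n)$-composition almost every orbit hits $(I_n)$.
\end{thm}

Since then, Bennett \cite{Bennett} has given an asymptotic formula for the number of hits when $\inf\mu_n>0$. Mixing without this uniformity is studied in \cite{FN} and \cite{EFRS}. These papers do not treat targets in the range
\begin{equation}\label{eq:gap}
\sum\ell_n=\infty,\qquad\sum\mu_n\ell_n<\infty,
\end{equation}
where both outcomes are known to occur \cite[Summary~1.6]{BEFRS}. The target that is missed in \cite[Example~6.2]{BEFRS} is centred at a common fixed point of all the $f_n$, and it is suggested in \cite[Remark~6.4]{BEFRS} that it could be hit if it were placed elsewhere. This leads us to the following definition.

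\begin{defn}
The \emph{exceptional set} $\cE$ of a $(\mu_n)$-composition is the set of $\alpha\in\partial\D$ for which almost every orbit misses the rotated target $(\alpha I_n)$.
\end{defn}

By the zero--one law \cite[Theorem~B]{BEFRS}, if $\alpha\notin\cE$ then almost every orbit hits $(\alpha I_n)$. When all the $I_n$ are centred at~$1$, the set $\cE$ consists of the points that a typical orbit fails to approximate at the given rate.

Our first result extends Theorem~\ref{thm:BEFRS} into the range \eqref{eq:gap}. We write $\cH^a$ for $a$-dimensional Hausdorff measure, so $\cH^0$ is counting measure.

\begin{thmA}
Let $0\le a\le1$ and suppose that
\begin{equation}\label{eq:A}
\sum_{n=1}^\infty\min\left\{\ell_n,\ \frac{\mu_n\,\ell_n^{1-a}}{1+a\log(1/\ell_n)}\right\}=\infty .
\end{equation}
Then $\cH^a(\cE)=0$ for every $(\mu_n)$-composition.
\end{thmA}

The case $a=0$ is exactly Theorem~\ref{thm:BEFRS}. In the case $a=1$, the product of $\mu_n$ and $\ell_n$ is replaced, up to a logarithm, by their minimum.

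Next we find the exact condition for $\cE$ to be null, with no regularity assumption on either sequence. Let $B_n$ be the closed ball in $\R^3$ with centre $(t_n,0,0)$ and radius $\ell_n$, put $\Omega=\bigcup_nB_n$, and let $\capa$ denote Newtonian capacity.

\begin{thmB}
\begin{itemize}
\item[(a)] If $\capa\Omega=\infty$, then $m(\cE)=0$ for every $(\mu_n)$-composition. This remains true if the $I_n$ are arbitrary Borel sets with $m(I_n)=\ell_n$.
\item[(b)] If $\capa\Omega<\infty$, then there is a $(\mu_n)$-composition of finite Blaschke products for which $\cE=\partial\D$.
\end{itemize}
\end{thmB}

Thus, if the two sequences guarantee that some rotation of the target is hit, then they guarantee that almost every rotation is hit.

We can also determine the largest possible dimension of $\cE$. For $0\le b\le1$, call a set $\cS\subset\N$ \emph{$b$-separated} if $|t_j-t_k|\ge\max\{\ell_j,\ell_k\}^b$ for all distinct $j,k\in\cS$, and consider the condition
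\begin{equation}\tag{$S_b$}
\sum_{n\in\cS}\ell_n=\infty\quad\text{for some $b$-separated set }\cS .
\end{equation}
This becomes weaker as $b$ increases. Let $\delta$ be the infimum of the $b\in[0,1]$ for which it holds, with $\delta=1$ if there are none.

\begin{thmC}
\begin{itemize}
\item[(a)] The maximum of $\dim_H\cE$ over all $(\mu_n)$-compositions is $\delta$.
\item[(b)] Any countable union of subsets of $\partial\D$, each of upper box dimension less than $\delta$, is contained in the exceptional set of some $(\mu_n)$-composition.
\item[(c)] The set $\cE$ is empty for every $(\mu_n)$-composition if and only if $(S_0)$ holds.
\end{itemize}
\end{thmC}

The sufficiency in part~(c) is a reformulation of \cite[Theorem~4.1(a)]{BEFRS}. The necessity was obtained in \cite[Example~6.2]{BEFRS} for decreasing $(\ell_n)$.

For monotone sequences, our criteria reduce to series tests.

\begin{cor}\label{cor:series}
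Suppose that $(\ell_n)$ is non-increasing.
\begin{itemize}
\item[(a)] Condition $(S_b)$ holds if and only if $\sum\min\{\ell_n,\mu_n\ell_n^{1-b}\}=\infty$.
\item[(b)] If $(\mu_n)$ is also non-increasing, then $\capa\Omega=\infty$ if and only if
\begin{equation}\label{eq:log}
\sum_{n=1}^\infty\min\left\{\ell_n,\frac{\mu_n}{\log(1/\ell_n)}\right\}=\infty .
\end{equation}
\end{itemize}
\end{cor}

\begin{summ}
Let $(\mu_n)$ and $(\ell_n)$ be non-increasing.
\begin{itemize}
\item[(a)] If $\sum\mu_n\ell_n=\infty$, then $\cE$ is always empty, by Theorem~\ref{thm:BEFRS}.
\item[(b)] If $\sum\mu_n\ell_n<\infty$ and \eqref{eq:log} holds, then $\cE$ is always null but need not be empty, and its largest possible dimension is $\delta$.
\item[(c)] If \eqref{eq:log} fails, then $\cE$ can be the whole circle.
\end{itemize}
\end{summ}

Theorem~\ref{thm:BEFRS} was used in \cite[Theorem~F]{BEFRS} to obtain dense boundary orbits for compositions that are not centred. Theorem~A has a corresponding consequence, of which that density statement is the case $a=0$, $\alpha=1$.

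\begin{cor}\label{cor:dense}
Let $F_n=f_n\circ\dots\circ f_1$, where the $f_n$ are any inner functions with $|F_n(0)|\to1$. Suppose that \eqref{eq:A} holds, where $\ell_n=1-|F_n(0)|$ and $1-\mu_n$ is the hyperbolic distortion of $f_n$ at $F_{n-1}(0)$. Let $T_{n,\alpha}$ be the automorphism of $\D$ that fixes $F_n(0)$ with multiplier $\alpha$. Then, for $\cH^a$-almost every $\alpha\in\partial\D$, the sequence $(T_{n,\alpha}(F_n(\zeta)))$ is dense in $\partial\D$ for almost every $\zeta$.
\end{cor}

One question is left open. The logarithm in \eqref{eq:A} is needed when $a=1$, by Example~\ref{ex:log}, but we do not know whether it is needed when $0<a<1$. This affects only the measure of $\cE$ in the critical dimension $\delta$.

Our positive results rest on the fact that the quotient $F_k/F_j$, for $j<k$, is itself an inner function, so its distribution is known exactly. Averaging a second moment over a parameter is a classical device. It appears in Cassels' doubly metric theorem \cite[Chapter~VII]{Cassels} and, with a Frostman measure, in Kaufman's work on exceptional projections \cite{Kaufman}. For the negative results we generalise the maps of \cite[Example~6.2]{BEFRS}, and analyse them by applying Doob's inequality to Poisson kernels along interior orbits. The one-sided equilibrium weights in Section~\ref{sec:B} are modelled on the first-entrance argument for Markov chains in \cite{BPP}.

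Section~\ref{sec:prelim} contains the lemmas that are used more than once. Theorems~A, B and~C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:ex} gives examples.

\section{Preliminary lemmas}\label{sec:prelim}
We write $F_{j,k}=f_k\circ\dots\circ f_{j+1}$ for $j\le k$, with $F_{j,j}$ the identity, and
\[
E_n(\alpha)=F_n^{-1}(\alpha I_n),\qquad P(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
\]
The letters $C$ and $c$ denote positive constants that do not depend on the indices.

If $I_n$ has centre $\xi_n$ and $\xi_0=1$, then replacing $f_n(z)$ by $\overline{\xi_n}f_n(\xi_{n-1}z)$ and $I_n$ by $\overline{\xi_n}I_n$ changes neither $\mu_n$ nor $E_n(\alpha)$. This change can be reversed, so we assume from now on that \emph{the arcs $I_n$ are centred at $1$}.

The first lemma is classical; see \cite[Corollary~1.5]{DM}.

\begin{lem}[L\"owner's lemma]\label{lem:Lowner}
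If $f:\D\to\D$ is inner and $z\in\D$, then the boundary map of $f$ sends the measure $P(z,\cdot)\,dm$ to $P(f(z),\cdot)\,dm$.
\end{lem}

In particular, $m(E_n(\alpha))=\ell_n$. We also use two results of Pommerenke \cite[Theorem~1 and Lemma~3]{Pom}; see also \cite[Section~2]{BEFRS}.

\begin{lem}[Pommerenke]\label{lem:Pom}
\begin{itemize}
\item[(a)] Let $(F_n)$ be a $(\mu_n)$-composition. If for every $n$ a set $L$ agrees, up to a null set, with the preimage under $F_n$ of a measurable set, then $m(L)$ is $0$ or $1$.
\item[(b)] There is an absolute constant $C$ with the following property. If $G$ is a composition of $p$ centred inner functions, each with derivative of modulus at most $1/2$ at $0$, then
\[
|m(J\cap G^{-1}(S))-m(J)m(S)|\le Ce^{-p/168}m(S)
\]
for all arcs $J$ and measurable sets $S$.
\end{itemize}
\end{lem}

Part~(a) applies to $\limsup E_n(\alpha)$, even if the $I_n$ are only Borel sets. Hence, for any $\eta\in(0,1)$,
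\begin{equation}\label{eq:Fsigma}
\cE=\bigcup_{N=1}^\infty\cE_{N,\eta},\qquad\text{where }\ \cE_{N,\eta}=\Big\{\alpha:\ m\Big(\bigcup_{n\ge N}E_n(\alpha)\Big)\le\eta\Big\}.
\end{equation}
The measure of a finite union of the sets $E_n(\alpha)$ is continuous in $\alpha$, so each $\cE_{N,\eta}$ is closed.

If $t_k-t_j\ge2$, then $f_{j+1},\dots,f_k$ can be split into $\lfloor(t_k-t_j)/2\rfloor$ consecutive groups, in each of which the $\mu_n$ have sum at least $1$. The composition of each group has derivative of modulus at most $1/e$ at $0$. So, for a target of arcs, part~(b) gives
\begin{equation}\label{eq:mix}
m(E_j(\alpha)\cap E_k(\alpha))\le\ell_j\ell_k+C\max\{\ell_j,\ell_k\}\,e^{-c_0|t_j-t_k|},\qquad c_0=1/336 .
\end{equation}
This is trivial when $|t_j-t_k|<2$, and so it holds for all $j$, $k$ and $\alpha$.

The estimate \eqref{eq:mix} gives no information when $t_j$ and $t_k$ are close. We obtain information in that range by averaging over $\alpha$. For a probability measure $\nu$ on $\partial\D$, put
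\[
R(j,k)=\frac1{\ell_j\ell_k}\int m(E_j(\alpha)\cap E_k(\alpha))\,d\nu(\alpha),
\]
and note that $R(j,k)\le1/\max\{\ell_j,\ell_k\}$.

\begin{lem}[Averaged correlations]\label{lem:corr}
Let $0<a\le1$, $A\ge1$ and $\ell_j\le\ell_k$. If $\nu(J)\le A\ell_j^a$ for every arc $J$ with $m(J)=\ell_j$, then
\[
R(j,k)\le8A\,\ell_j^{a-1}\left(1+\frac1{\ell_k^a+|t_j-t_k|}\right).
\]
If $\nu\le Am$, then this holds with $a=1$ for arbitrary Borel sets $I_j$ and $I_k$.
\end{lem}

\begin{proof}
Put $\Delta=|t_j-t_k|$. If $\Delta\le\ell_k^a$, then the claim follows from $R(j,k)\le1/\ell_k\le\ell_j^{a-1}/\ell_k^a$. So suppose that $\Delta>\ell_k^a$. It is then enough to prove that
\begin{equation}\label{eq:corr}
R(j,k)\le2A\,\ell_j^{a-1}(1+2/\Delta).
\end{equation}

If $j<k$, then $\varphi(z)=F_{j,k}(z)/z$ is inner, $|\varphi(0)|\le e^{-\Delta}<1$ and $F_k/F_j=\varphi\circ F_j$. By Lemma~\ref{lem:Lowner}, the distribution of $F_k/F_j$ on $\partial\D$ has density
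\[
P(\varphi(0),\cdot)\le\frac{1+e^{-\Delta}}{1-e^{-\Delta}}\le1+\frac2\Delta .
\]
Taking complex conjugates gives the same bound if $j>k$.

Fix $\zeta$. The set of $\alpha$ with $\zeta\in E_j(\alpha)\cap E_k(\alpha)$ lies in an arc of measure $\ell_j$. It is empty unless $F_k(\zeta)/F_j(\zeta)$ lies in the closed arc of measure $\ell_j+\ell_k\le2\ell_k$ centred at $1$. Thus \eqref{eq:corr} follows from Fubini's theorem.

For Borel sets and $\nu\le Am$, the substitution $\xi=F_j(\zeta)/\alpha$ gives
\[
\ell_j\ell_kR(j,k)\le A\int_{I_j}m\{\zeta:\xi F_k(\zeta)/F_j(\zeta)\in I_k\}\,dm(\xi)\le A\ell_j\ell_k(1+2/\Delta).\qedhere
\]
\end{proof}

\begin{lem}[Second moment]\label{lem:second}
Let $\cN\subset\N$ be finite, and let $w_n\ge0$, $n\in\cN$, have sum $W>0$. If
\begin{equation}\label{eq:second}
\sum_{j,k\in\cN}w_jw_kR(j,k)\le C_1(W+W^2),
\end{equation}
then
\[
\int m\Big(\bigcup_{n\in\cN}E_n(\alpha)\Big)d\nu(\alpha)\ge\frac{W}{C_1(1+W)} .
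\]
In particular, if for a fixed $C_1$ there are such weights with $W\ge1$ and $\min\cN$ arbitrarily large, then $\nu(\cE)<1$.
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality, with respect to $m\times\nu$, to $\sum_{n\in\cN}(w_n/\ell_n)\mathbf 1_{E_n(\alpha)}(\zeta)$. For the last statement, note that if $\nu(\cE)=1$, then $\int m(\bigcup_{n\ge N}E_n(\alpha))\,d\nu\to0$ as $N\to\infty$, by dominated convergence.
\end{proof}

The last lemma will show that certain targets are missed.

\begin{lem}[Maximal inequality]\label{lem:max}
For $j$ in a finite set, let $p_j\in\N$, $z_j\in\D$ and $w_j\ge0$. Then, for $\theta>0$,
\[
m\Big\{\zeta:\sum_{j:\,p_j\le n}w_jP\big(F_{p_j,n}(z_j),F_n(\zeta)\big)\ge\theta\ \text{ for some }n\Big\}\le\frac1\theta\sum_jw_j .
\]
\end{lem}

\begin{proof}
The completed $\sigma$-algebras $\mathcal F_n$ generated by the boundary maps $F_n$ decrease with $n$. For $p\le n$, $z\in\D$ and a Borel set $S$, Lemma~\ref{lem:Lowner} gives
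\begin{align*}
\int_{F_n^{-1}(S)}P(z,F_p)\,dm&=\int_{F_{p,n}^{-1}(S)}P(z,\cdot)\,dm\\
&=\int_SP(F_{p,n}(z),\cdot)\,dm=\int_{F_n^{-1}(S)}P(F_{p,n}(z),F_n)\,dm .
\end{align*}
So $P(F_{p,n}(z),F_n)$ is the conditional expectation of $P(z,F_p)$ given $\mathcal F_n$. The sum in the statement is therefore at most the conditional expectation, given $\mathcal F_n$, of $Z=\sum_jw_jP(z_j,F_{p_j})$. Since $\int Z\,dm=\sum_jw_j$, the result follows from Doob's maximal inequality.
\end{proof}

We shall use this together with the following estimate. If $0<y\le1$ and $\alpha,\xi\in\partial\D$, then
\begin{equation}\label{eq:Poisson}
|z-(1-y)\alpha|\le y/2\ \text{ and }\ |\xi-\alpha|\le2\pi y\quad\text{imply}\quad P(z,\xi)\ge\frac1{128y},
\end{equation}
because $1-|z|\ge y/2$ and $|\xi-z|\le8y$. The condition on $\xi$ holds whenever $\xi\in\alpha I_n$ and $\ell_n\le2y$.

\section{Proof of Theorem~A}\label{sec:A}
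We must show that \eqref{eq:A} implies $\cH^a(\cE)=0$. The case $a=0$ is Theorem~\ref{thm:BEFRS}, so let $0<a\le1$. Put
\begin{equation}\label{eq:w}
\Lambda_n=\log(e/\ell_n),\qquad w_n=\min\{\ell_n,\ \mu_n\ell_n^{1-a}/\Lambda_n\}.
\end{equation}
Then \eqref{eq:A} is equivalent to $\sum w_n=\infty$.

\begin{lem}\label{lem:A}
Let $\cN\subset\N$ be finite and $A\ge1$. Suppose that $\nu(J)\le A\,m(J)^a$ for all arcs $J$ with $m(J)\in\{\ell_n:n\in\cN\}$. Then the weights \eqref{eq:w} satisfy \eqref{eq:second}, with $C_1$ depending only on $a$ and $A$.
\end{lem}

\begin{proof}
Fix $k\in\cN$. In this proof $j$ ranges over the elements of $\cN$ with $\ell_j\le\ell_k$, and $\Delta_j=|t_j-t_k|$. Since $R$ is symmetric, it is enough to show that
\begin{equation}\label{eq:pot}
\sum_jw_jR(j,k)\le C(1+W).
\end{equation}
Put $D=1$ if $a=1$, and $D=2/(c_0(1-a))$ if $a<1$.

First consider the terms with $\Delta_j\le D\Lambda_k$. The numbers $v_j=w_j\ell_j^{a-1}$ satisfy $v_j\le\min\{\ell_k^a,\mu_j/\Lambda_k\}$. Among the indices with $\Delta_j\le r$, those other than the smallest have $\sum\mu_j\le2r$. Hence
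\[
V(r):=\sum_{\Delta_j\le r}v_j\le\ell_k^a+\frac{2r}{\Lambda_k},\qquad\text{for }r>0 .
\]
Let $i_0$ be the least integer with $2^{i_0}\ell_k^a\ge1$, so that $i_0\le2\Lambda_k$. A dyadic decomposition gives
\[
\sum_{\Delta_j\le1}\frac{v_j}{\ell_k^a+\Delta_j}\le\sum_{i=0}^{i_0}\frac{V(2^i\ell_k^a)}{2^{i-1}\ell_k^a}\le\sum_{i=0}^{i_0}\left(2^{1-i}+\frac4{\Lambda_k}\right)\le16 .
\]
So, by Lemma~\ref{lem:corr},
\[
\sum_{\Delta_j\le D\Lambda_k}w_jR(j,k)\le8A\big(16+2V(D\Lambda_k)\big)\le8A(18+4D).
\]

Now consider the terms with $\Delta_j>D\Lambda_k$, for which $\Delta_j>1$. If $a=1$, then $R(j,k)\le16A$ by Lemma~\ref{lem:corr}, and \eqref{eq:pot} follows.

Let $a<1$. If $\ell_j\ge e^{-c_0\Delta_j}$, then $R(j,k)\le C$ by \eqref{eq:mix}, so these terms contribute at most $CW$. For each remaining term, the choice of $D$ gives
\[
w_jR(j,k)\le\frac{\mu_j\ell_j^{1-a}}{\ell_k}\le\frac{\mu_je^{-2\Delta_j/D}}{\ell_k}\le\mu_je^{-\Delta_j/D},
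\]
since $e^{-\Delta_j/D}\le e^{-\Lambda_k}\le\ell_k$. The $\mu_j$ for which $t_j$ lies in a given interval of length $1$ have sum at most $2$. Hence $\sum_j\mu_je^{-\Delta_j/D}\le C$, which completes the proof of \eqref{eq:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $\cH^a(\cE)>0$. By \eqref{eq:Fsigma}, $\cE$ has a compact subset of positive $\cH^a$-measure. Frostman's lemma then gives a probability measure $\nu$ with $\nu(\cE)=1$ and a constant $A\ge1$ such that $\nu(J)\le A\,m(J)^a$ for all arcs $J$. Since $\sum w_n=\infty$, Lemmas~\ref{lem:A} and~\ref{lem:second} show that $\nu(\cE)<1$, a contradiction.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}
Theorem~B asserts that $\capa\Omega$ decides whether $\cE$ must be null or can be the whole circle. We begin by putting the capacity in a discrete form.

For a compact set $Y\subset\R^3$, $\capa Y$ is the supremum of $\rho(Y)^2/\iint|x-y|^{-1}d\rho\,d\rho$ over non-zero finite measures $\rho$ on $Y$. It is monotone and subadditive, and a ball of radius $r$ has capacity $r$. Also $\capa\Omega=\lim_N\capa(B_1\cup\dots\cup B_N)$. For finite $\cN\subset\N$, define
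\[
K(j,k)=\frac1{\ell_j+\ell_k+|t_j-t_k|},\qquad
\gamma(\cN)=\max_w\frac{\big(\sum_{n\in\cN}w_n\big)^2}{\sum_{j,k\in\cN}w_jw_kK(j,k)},
\]
where the weights $w_n$ are non-negative and not all zero, and $\gamma(\emptyset)=0$. We divide $\N$ into the finite blocks $\cN_q=\{n:q\le t_n<q+1\}$, $q\ge0$, and put $\gamma_q=\gamma(\cN_q)$. Since $K\ge1/2$ within a block, we have $\gamma_q\le2$.

By scaling the extremal weights in each block, we obtain $w_n^*\ge0$ such that
\begin{equation}\label{eq:wstar}
\sum_{n\in\cN_q}w_n^*=\sum_{j,k\in\cN_q}w_j^*w_k^*K(j,k)=\gamma_q,\qquad\text{for }q\ge0 .
\end{equation}

\begin{lem}\label{lem:cap}
We have $\capa\Omega=\infty$ if and only if $\sum_q\gamma_q=\infty$.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:capcomp}
\tfrac13\gamma(\cN)\le\capa\bigcup_{n\in\cN}B_n\le\gamma(\cN).
\end{equation}
For the upper bound, split a measure on the union into parts carried by the individual balls, and note that $|x-y|^{-1}\ge K(j,k)$ for $x\in B_j$ and $y\in B_k$.

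For the lower bound, let $\rho_n$ be the uniform probability measure on $\partial B_n$. Its potential at distance $r$ from the centre is $1/\max\{r,\ell_n\}$. So the mutual energy of $\rho_j$ and $\rho_k$ is at most $1/\max\{\ell_j,\ell_k,|t_j-t_k|\}\le3K(j,k)$. Now take $\rho=\sum w_n\rho_n$.

By \eqref{eq:capcomp} and subadditivity, $\capa\Omega\le\sum\gamma_q$. Conversely, suppose that $\sum\gamma_q=\infty$. Then there are finite sets $Q$ of integers, all of the same parity, for which $W=\sum_{q\in Q}\gamma_q$ is arbitrarily large. If $j\in\cN_q$ and $k\in\cN_{q'}$, where $q,q'\in Q$ are distinct, then
\begin{equation}\label{eq:far}
K(j,k)\le2/|q-q'|\le1 .
\end{equation}
Since $\gamma_{q'}\le2$, the Cauchy--Schwarz inequality gives $\sum_{q'\in Q\setminus\{q\}}\gamma_{q'}/|q-q'|\le CW^{1/2}$. Using the weights \eqref{eq:wstar}, we find that $\gamma(\bigcup_{q\in Q}\cN_q)\ge W^2/(W+CW^{3/2})$. This is unbounded, so $\capa\Omega=\infty$ by \eqref{eq:capcomp}.
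\end{proof}

\begin{proof}[Proof of Theorem~B, part~(a)]
Suppose that $m(\cE)>0$, and let $\nu$ be the normalised restriction of $m$ to $\cE$. By Lemma~\ref{lem:corr}, $R(j,k)\le C(1+K(j,k))$ for all $j$ and $k$.

By Lemma~\ref{lem:cap}, there are finite sets $Q$ of integers of the same parity, with $\min Q$ arbitrarily large, such that $W=\sum_{q\in Q}\gamma_q\ge1$. On $\cN=\bigcup_{q\in Q}\cN_q$, we deduce from \eqref{eq:wstar} and \eqref{eq:far} that
\[
\sum_{j,k\in\cN}w_j^*w_k^*R(j,k)\le C(W+2W^2).
\]
Lemma~\ref{lem:second} now gives $\nu(\cE)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B, part~(b)]
Consider a non-empty block $\cN_q$, and let $s=\min_{n\in\cN_q}\ell_n$. For $n\in\cN_q$ define
\[
f_n(z)=z\,\frac{z^d+\lambda_n}{1+\lambda_nz^d}.
\]
This is a finite Blaschke product with $f_n'(0)=\lambda_n$, and it tends to $\lambda_nz$ locally uniformly in $\D$ as $d\to\infty$. We can therefore choose $d=d(q)\in\N$ so that
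\begin{equation}\label{eq:linear}
|F_{p,n}(z)-\lambda_{p+1}\cdots\lambda_nz|\le s/2,\qquad\text{for }|z|\le1-s\text{ and }p\le n\text{ in }\cN_q .
\end{equation}
Doing this for every block defines a $(\mu_n)$-composition. We claim that
\begin{equation}\label{eq:block}
m\Big(\bigcup_{n\in\cN_q}E_n(\alpha)\Big)\le512\,\gamma_q,\qquad\text{for all }\alpha\in\partial\D .
\end{equation}
The blocks are finite and $\sum\gamma_q<\infty$ by Lemma~\ref{lem:cap}. So the claim and the first Borel--Cantelli lemma give $\cE=\partial\D$.

To prove the claim, put $\tau_n=t_n-\ell_n$ and choose a total order $\preceq$ on $\cN_q$ along which $\tau_n$ is non-decreasing. Proceeding in this order, let $w_n$ be the least non-negative number such that
\begin{equation}\label{eq:onesided}
\sum_{j\preceq n}w_jK(j,n)\ge1 .
\end{equation}
Equality holds whenever $w_n>0$. Multiplying by $w_n$, summing, and using the symmetry of $K$, we get $\sum_{j,n}w_jw_nK(j,n)\le2\sum_nw_n$. Hence
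\begin{equation}\label{eq:mass}
\sum_{n\in\cN_q}w_n\le2\gamma_q .
\end{equation}

For $j\in\cN_q$, let $z_j=(1-\ell_j)\alpha$ and let $p_j$ be the least element $p$ of $\cN_q$ with $t_p\ge\tau_j$. Then $\tau_j\le t_{p_j}\le t_j$. Suppose that $j\preceq n$. Since $t_n\ge\tau_n\ge\tau_j$, we have $p_j\le n$. Put
\[
x=\ell_j+t_n-t_{p_j},\qquad y=1-(1-\ell_j)\prod_{i=p_j+1}^n(1-\mu_i).
\]
Then $x\le3/2$, and
\[
\ell_n\le t_n-\tau_j\le x\le\ell_j+t_n-\tau_j\le2/K(j,n).
\]
Also $x/2\le1-e^{-x}\le y\le x$ and $y\ge\ell_j\ge s$. Thus $\ell_n\le2y$, and \eqref{eq:linear} gives $|F_{p_j,n}(z_j)-(1-y)\alpha|\le y/2$. By \eqref{eq:Poisson},
\[
P\big(F_{p_j,n}(z_j),F_n(\zeta)\big)\ge\frac1{128y}\ge\frac{K(j,n)}{256},\qquad\text{for }\zeta\in E_n(\alpha).
\]
It follows from \eqref{eq:onesided} that the sum in Lemma~\ref{lem:max} is at least $1/256$ on $E_n(\alpha)$, for each $n\in\cN_q$. That lemma and \eqref{eq:mass} give \eqref{eq:block}.
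\end{proof}

\section{Proof of Theorem~C}\label{sec:C}
Theorem~C relates the size of $\cE$ to the conditions $(S_b)$. We first record what the failure of $(S_b)$ means. Run through $\N$ in order of non-increasing $\ell_n$, and keep $n$ if $|t_n-t_k|\ge\ell_k^b$ for every $k$ kept earlier. The set $\cS_b$ of indices kept is $b$-separated, and the finite sets
\[
\cG_k=\{n:\ell_n\le\ell_k\text{ and }|t_n-t_k|<\ell_k^b\},\qquad k\in\cS_b,
\]
cover $\N$. If $(S_b)$ fails, then
\begin{equation}\label{eq:greedy}
\sum_{k\in\cS_b}\ell_k<\infty .
\end{equation}

Now let $\nu$ be a singular probability measure on $\partial\D$, and put
\begin{equation}\label{eq:model}
H(z)=\int\frac{\xi+z}{\xi-z}\,d\nu(\xi),\qquad\Theta=\frac{H-1}{H+1},\qquad f_n(z)=z\,\frac{\Theta(z)+\lambda_n}{1+\lambda_n\Theta(z)} .
\end{equation}
Since $\nu$ is singular and $H(0)=1$, the function $\Theta$ is inner and centred. So the $f_n$ define a $(\mu_n)$-composition. When $\nu$ is the unit mass at $1$ we have $\Theta(z)=z$, and these are the maps of \cite[Example~6.2]{BEFRS}.

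\begin{lem}\label{lem:model}
Suppose that $(S_b)$ fails, and that $\alpha\in\partial\D$ satisfies
\begin{equation}\label{eq:lower}
\inf_{0<s\le1/2}s^{-b}\,\nu\{\xi:|\xi-\alpha|\le s\}>0 .
\end{equation}
Then $\alpha$ belongs to the exceptional set of the composition \eqref{eq:model}.
\end{lem}

\begin{proof}
For $0<s\le1/2$, let $U_s$ be the closed disc with centre $(1-s)\alpha$ and radius $s/2$. By \eqref{eq:Poisson} and \eqref{eq:lower}, there is $\kappa>0$, independent of $s$, such that $\re H\ge\kappa s^{b-1}$ on $U_s$. Hence
\[
|f_n(z)-z|=\frac{2\mu_n|z|}{|(1+\lambda_n)H(z)+\mu_n|}\le\frac{2\mu_ns^{1-b}}\kappa,\qquad\text{for }z\in U_s .
\]
Adding these displacements, we find by induction on $n$ that
\begin{equation}\label{eq:stay}
F_{p,n}((1-s)\alpha)\in U_s,\qquad\text{whenever }p\le n\text{ and }t_n-t_p\le\kappa s^b/4 .
\end{equation}

Let $k\in\cS_b$ and $s=\ell_k$. Split $\cG_k$ into at most $1+8/\kappa$ sets, on each of which $t_n$ varies by at most $\kappa s^b/4$. Let $\cG$ be one of them, with least element $p$. If $n\in\cG$ and $\zeta\in E_n(\alpha)$, then
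\[
P\big(F_{p,n}((1-s)\alpha),F_n(\zeta)\big)\ge\frac1{128s},
\]
by \eqref{eq:stay} and \eqref{eq:Poisson}. Lemma~\ref{lem:max}, with a single point, gives $m(\bigcup_{n\in\cG}E_n(\alpha))\le128s$. Therefore
\[
m\Big(\bigcup_{n\in\cG_k}E_n(\alpha)\Big)\le128(1+8/\kappa)\,\ell_k .
\]
The sets $\cG_k$ are finite and cover $\N$, so \eqref{eq:greedy} and the first Borel--Cantelli lemma show that $\alpha\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Suppose first that $(S_b)$ holds, with $\cS=\{n_1<n_2<\cdots\}$, and let $(F_n)$ be any $(\mu_n)$-composition. Then $(F_{n_i})$ is a $(\mu_i')$-composition, where
\[
\mu_i'\ge1-\exp(t_{n_{i-1}}-t_{n_i})\ge\tfrac12\ell_{n_i}^b,\qquad\text{for }i\ge2 .
\]
Its exceptional set for the target $(I_{n_i})$ contains $\cE$. The sequences $(\mu_i')$ and $(\ell_{n_i})$ satisfy \eqref{eq:A} if $b<a\le1$, and also if $a=b=0$. So Theorem~A shows that $\dim_H\cE\le b$, and that $\cE=\emptyset$ if $b=0$. This proves that $\dim_H\cE\le\delta$, and also the sufficiency in part~(c).

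If $(S_0)$ fails, then Lemma~\ref{lem:model}, with $\nu$ the unit mass at $1$, gives a composition with $1\in\cE$. This completes part~(c).

For part~(b), let $Y_1,Y_2,\dots$ be non-empty sets, where $Y_i$ has upper box dimension less than some $b_i<\delta$. For each $r\in\N$, choose a maximal subset of $Y_i$ whose points are at least $2^{-r}$ apart, and place a mass $2^{-rb_i}$ at each of its points. The sum of these masses over all $r$ is a finite measure $\nu_i$, which satisfies \eqref{eq:lower} with $b=b_i$ at every $\alpha\in Y_i$. Choose $\varepsilon_i>0$ so that $\nu=\sum\varepsilon_i\nu_i$ is a probability measure. This measure is discrete, hence singular. Each $(S_{b_i})$ fails, so Lemma~\ref{lem:model} gives $\bigcup_iY_i\subset\cE$.

Finally, if $\delta>0$, we apply part~(b) to self-similar Cantor sets whose dimensions increase to $\delta$. This gives a composition with $\dim_H\cE=\delta$, and completes part~(a).
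\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:series}]
(a) Put $u_n=\min\{\ell_n,\mu_n\ell_n^{1-b}\}$. The least element of $\cG_k$ contributes at most $\ell_k$ to $\sum u_n$. The other elements together contribute at most $2\ell_k^b\cdot\ell_k^{1-b}$. So if $(S_b)$ fails, then $\sum u_n<\infty$ by \eqref{eq:greedy}.

Conversely, let $j<k$ be consecutive elements of a $b$-separated set. Since $(\ell_n)$ is non-increasing,
\[
\sum_{n=j+1}^ku_n\ge\min\{\ell_k,(t_k-t_j)\ell_k^{1-b}\}=\ell_k .
\]
So $(S_b)$ implies that $\sum u_n=\infty$.

(b) If \eqref{eq:log} holds, then $\cE$ is always null by Theorem~A. Hence $\capa\Omega=\infty$ by Theorem~B(b).

Suppose that the series in \eqref{eq:log} converges. For $i\ge1$, divide the indices with $2^{-i-1}<\ell_n\le2^{-i}$ into two classes. If $\mu_n\ge i2^{-i}$, then the $n$th term of the series is at least $c\ell_n$. So the balls of this class, taken over all $i$, have summable capacities.

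If $\mu_n<i2^{-i}$, then the $n$th term is at least $c\mu_n/i$. Writing $L_i$ for the sum of these $\mu_n$, we get $\sum L_i/i<\infty$. For fixed $i$ these indices are consecutive, by monotonicity. Their balls are therefore covered by at most $2^{i/2}L_i+3$ solid cylinders of radius $2^{-i}$ and length $2^{-i/2}$.

A cylinder of radius $r$ and length $L$ has capacity at most $L/\log(1+L/(2r))$, because length measure on its axis has potential at least $\log(1+L/(2r))$ throughout the cylinder. So the union of these balls has capacity at most $C(L_i+2^{-i/2})/i$. Summing over $i$ gives $\capa\Omega<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We use the reduction in \cite[Theorem~5.1]{BEFRS}. Let $M_n$ be an automorphism of $\D$ with $M_n(0)=F_n(0)$. Then $G_n=M_n^{-1}\circ F_n$ is a $(\mu_n)$-composition, and $T_{n,\alpha}\circ F_n=M_n(\alpha G_n)$. So, for an arc $I$, we have $T_{n,\alpha}(F_n(\zeta))\in I$ if and only if $G_n(\zeta)\in\overline\alpha M_n^{-1}(I)$.

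By Lemma~\ref{lem:Lowner}, $M_n^{-1}(I)$ contains an arc of measure $\frac12m(I)\ell_n$. Multiplying the lengths by a constant does not affect \eqref{eq:A}. The result follows by applying Theorem~A to these arcs, for each $I$ in a countable base of $\partial\D$.
\end{proof}

\section{Examples}\label{sec:ex}
For powers of $n$, our results describe, up to the critical dimension, which sets can consist of exceptional positions.

\begin{ex}[Power laws]\label{ex:power}
Let $\ell_n=\frac12n^{-\beta}$ and $\mu_n=n^{-\sigma}$, where $0<\beta,\sigma\le1$. Theorem~\ref{thm:BEFRS} applies when $\beta+\sigma\le1$. If $\beta+\sigma>1$, then
\[
\delta=\frac{\beta+\sigma-1}\beta .
\]
In this case, for every $(\mu_n)$-composition, $\cH^\delta(\cE)=0$ and $\cE$ has packing dimension at most $\delta$. In particular, $\cE$ is null for all these values of $\beta$ and $\sigma$. Every set of packing dimension less than $\delta$ is contained in $\cE$ for some $(\mu_n)$-composition.
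\end{ex}

\begin{proof}
The value of $\delta$ is given by Corollary~\ref{cor:series}(a). For $a=\delta$ and $n\ge2$, the terms of \eqref{eq:A} are at least $c/(n\log n)$, so $\cH^\delta(\cE)=0$. The last statement follows from Theorem~C(b).

It remains to bound the packing dimension, and for this we may assume that $\delta<1$. Let $\delta<a<1$, so that the weights \eqref{eq:w} satisfy $w_n\ge c/n$. Suppose that, for some $N\ge N_0$, the set $\cE_{N_0,\eta}$ contains at least $\ell_N^{-a}$ points that are at least $\ell_N$ apart. The uniform measure on these points satisfies the hypothesis of Lemma~\ref{lem:A} for $\cN=\{N,\dots,2N\}$, with an absolute constant $A$. Since $W\ge c/2$, Lemma~\ref{lem:second} gives $\eta\ge\eta_0$, where $\eta_0>0$ depends only on $a$, $\beta$ and $\sigma$.

So, for $\eta<\eta_0$, every $\cE_{N_0,\eta}$ has upper box dimension at most $a$. By \eqref{eq:Fsigma}, the packing dimension of $\cE$ is at most $a$, and we let $a$ decrease to $\delta$.
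\end{proof}

\begin{ex}[The logarithm is needed]\label{ex:log}
Let $\ell_n=\frac12n^{-\beta}$, where $0<\beta\le1$, and let $\mu_1=1$ and $\mu_n=1/(n\log n)$ for $n\ge2$. Then $\sum\min\{\ell_n,\mu_n\}=\infty$, but the series in \eqref{eq:log} converges. By Corollary~\ref{cor:series}(b) and Theorem~B(b), there is a $(\mu_n)$-composition of finite Blaschke products for which each rotation of the target is missed by almost every orbit.
\end{ex}

\end{document}
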